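\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}[Theor]{Lemma}
\newtheorem{Asmp}[Theor]{Assumption}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Corol}[Theor]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theor]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\rR}{\mathfrak{R}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\dL}{d_{\mathrm L}}
\allowdisplaybreaks

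\title{Regularized geometric quantile processes\\ on the whole unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konen and Stupfler proved that a regularized geometric quantile of fixed order is asymptotically normal without moment conditions, and that it is $\frac12$-H\"older in the regularizer as long as the order stays away from one. We extend both results to all orders and directions at once. The empirical quantile process, multiplied by an explicit weight, converges weakly in the supremum norm over the whole open unit ball with no moment condition, and this weight cannot be enlarged. For every power weight between the absolute and the relative error, we find a necessary and sufficient condition for convergence. It is an integral test of Chibisov--O'Reilly type, which turns into a fourth moment condition at a critical exponent. In particular, suitably regularized quantiles are $\sqrt n$-consistent uniformly over the ball with no weight at all, which is impossible for classical geometric quantiles. Finally, we replace the H\"older estimate by a sharp Lipschitz estimate in the L\'evy distance.
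\end{abstract}

\setcounter{tocdepth}{2}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Background}

Let $d\ge2$, let $|\cdot|$ be the Euclidean norm, and let $\B^d$ be the open unit ball of $\R^d$. Denote by $\RRR$ the class of non-decreasing $C^1$ functions $\rr:[0,\infty)\to[0,1]$ that are positive on $(0,\infty)$ and tend to $1$ at infinity. For $\rr\in\RRR$ and a probability measure $P$ on $\R^d$, put
\[
\rR(x)=\int_0^{|x|}\rr(s)\,ds,\qquad M_P(x)=\int\big(\rR(x-z)-\rR(z)\big)\,dP(z).
\]
\citet{KS} define the $\rr$-quantile $Q_P^\rr(v)$ of index $v\in\B^d$, that is, of order $\alpha=|v|$ in the direction of $v$, as a minimizer of $x\mapsto M_P(x)-\ps vx$. Taking $\rr\equiv1$ gives the geometric quantiles of \citet{Cha}.

Their main result, Theorem~1.1 in \citet{KS}, concerns Lipschitz, strictly increasing regularizers with $\rr(0)=\rr'(0)=0$. Its first four parts are qualitative and say, among other things, that $Q^\rr_P$ is a homeomorphism from $\B^d$ onto $\R^d$. The last two are quantitative. Part~(v) states that $\sqrt n(Q^\rr_{P_n}(v)-Q^\rr_P(v))$ is asymptotically normal for \emph{fixed} $v$, where $P_n$ is the empirical measure of an i.i.d.\ sample $Z_1,\dots,Z_n$ from $P$. Part~(vi) states that, for $v$ in a \emph{compact} subset of $\B^d$, any $\tilde\rr$-quantile $\tilde q$ of index $v$ satisfies
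\begin{equation}\label{eq:KS}
|Q_P^\rr(v)-\tilde q|\le C\,\|\rr-\tilde\rr\|_{L^1}^{1/2},
\end{equation}
with $C$ depending on $\rr$, $P$, the compact set and $|\tilde q|$.

A compact set of indices only accounts for a bounded part of $\R^d$. The other Gaussian limit theorems we know for such quantiles have the same limitation: they treat a fixed index \citep{Cha,Rom} or are locally uniform \citep{Kol}. Results uniform over $\R^d$ exist for the empirical geometric \emph{distribution function} \citep{Kol,GYK}, but they do not pass to its inverse, because the Jacobian degenerates at infinity. For orders tending to one, population asymptotics are given by \citet{GS}, \citet{PV} and \citet{SKV26}. \citet{SKV23} obtain almost sure expansions of sample geometric quantiles along sequences $\alpha_n\to1$, under restrictions such as $n(1-\alpha_n)^3\to\infty$.

On the real line, much more is known. \citet{Chi} and \citet{OR} characterized the weights under which the uniform empirical and quantile processes converge on $(0,1)$. General quantile processes are usually handled under smoothness assumptions on the density \citep{CR}, and \citet{BK} recently found exact conditions for the integrated quantile process. We are not aware of a counterpart of these results for geometric quantiles, regularized or not.

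\subsection{Contribution of this paper}

We provide such a counterpart. The behaviour of the quantile process near the boundary of $\B^d$ is governed by the function
\[
\lambda(t)=\rr'(t)+(1+t)^{-3},\qquad t\ge0 .
\]
Write $Q=Q_P^\rr$, $Q_n=Q^\rr_{P_n}$ and $t_n(v)=\max(|Q(v)|,|Q_n(v)|)$, and let $Z$ have law $P$. We say that a sequence of processes \emph{converges in $\ell^\infty(\B^d)$} if, with probability tending to one, they are well defined and bounded, and if they converge weakly in the supremum norm to a tight limit. Regularizers are distribution functions on $[0,\infty)$, and we denote their L\'evy distance by $\dL$. The following theorem gathers our main findings.

\begin{Theor}\label{thm:main}
Let $\rr\in\RRR$ satisfy $\rr(0)=0$, and suppose that $\lambda$ is regularly varying at infinity with index $-1-\beta$. Let $P$ be any probability measure that is not supported on a line.
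\begin{enumerate}[label=(\roman*)]
\item The process $\sqrt n\,\lambda(t_n)(Q_n-Q)$ converges in $\ell^\infty(\B^d)$ to a centered Gaussian process. A positive continuous weight $\omega$ can replace $\lambda$ for all such $P$ if and only if $\omega=O(\lambda)$.
\item Let $\kappa\in[0,1]$. The process $\sqrt n\,(1+|Q|)^{-\kappa}(Q_n-Q)$ converges in $\ell^\infty(\B^d)$ if and only if the law of $|Z|$ satisfies condition \eqref{eq:C} of Section~\ref{sec:tail}. When $0<1+\beta-\kappa<2$, this condition is equivalent to
\begin{equation}\label{eq:test}
\int_1^\infty\exp\Big(-\ve\,\frac{t^{2\kappa}\lambda(t)^2}{\P[|Z|>t]}\Big)\frac{dt}{t}<\infty\qquad\text{for all }\ve>0 .
\end{equation}
When $t^\kappa\lambda(t)\asymp t^{-2}$, it is equivalent to $\E|Z|^4<\infty$. When $1+\beta-\kappa>2$, it fails.
\item There is $C=C(\rr,P)$ such that, for all $v\in\B^d$ and $\tilde\rr\in\RRR$,
\[
|Q_P^\rr(v)-Q_P^{\tilde\rr}(v)|\le C\big(1+|Q_P^\rr(v)|+|Q_P^{\tilde\rr}(v)|\big)^3\,\dL(\rr,\tilde\rr).
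\]
\end{enumerate}
\end{Theor}

Part (i) is the whole-ball form of the asymptotic normality in \citet{KS}. It needs no moments, and it does not require $\rr'(0)=0$ or strict monotonicity. Part (ii) determines exactly when the stronger norms, from the relative error ($\kappa=1$) to the absolute error ($\kappa=0$), can be used; no smoothness of $P$ is involved. Part (iii) implies \eqref{eq:KS}, because $\dL(\rr,\tilde\rr)^2\le\|\rr-\tilde\rr\|_{L^1}$.

Sections~\ref{sec:free}, \ref{sec:tail} and \ref{sec:stab} state the three parts in greater generality. They cover laws supported on a line and, under a density bound for (i) and (ii), classical geometric quantiles. Regular variation is needed only for the sharp weights: a whole-ball limit theorem holds without it (Proposition~\ref{prop:noRV}). For $1<\kappa<1+\beta$ we show that our criterion is sufficient but no longer necessary, and we do not have a characterization in that range. All proofs are in Appendix~\ref{app}.

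\section{A limit theorem without moment conditions}\label{sec:free}

Unless stated otherwise, Sections~\ref{sec:free} and~\ref{sec:tail} use the two assumptions below.

\begin{Asmp}\label{as:R}
The regularizer $\rr$ belongs to $\RRR$, and $\lambda$ is regularly varying at infinity with index $-1-\beta$.
\end{Asmp}

Since $\lambda$ is integrable and at least $(1+t)^{-3}$, necessarily $\beta\in[0,2]$. The assumption holds if $\rr'$ is regularly varying or $\rr'(t)=o(t^{-3})$. It thus covers $\rr\equiv1$, the pseudo-Huber function $s/\sqrt{1+s^2}$, and the family $\rr_a(s)=1-(1+s)^{-a}$, $a>0$, used in the illustrations of \citet{KS}. For $\rr_a$ we have $\beta=\min(a,2)$.

\begin{Asmp}\label{as:P}
(a) Either $P$ is not supported on a line, or $\inf_{t\ge0}(1+t)^3\rr'(t)>0$. (b) Either $\rr(0)=0$, or $P$ has a density bounded by a multiple of $(1+|z|)^{-2}$.
\end{Asmp}

For the pseudo-Huber function, and for $\rr_a$ with $a\le2$, \emph{every} probability measure satisfies Assumption~\ref{as:P}. Define
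\[
\psi_x(z)=\rr(|x-z|)\frac{x-z}{|x-z|}\I[z\ne x],\qquad F(x)=\E[\psi_x(Z)],\qquad A(x)=\E[\nabla^2\rR(x-Z)],
\]
and let $\G_n=\sqrt n(P_n-P)$. By Theorems~3.6 and~5.3 of \citet{KS}, quantiles are unique when the measure is not supported on a line or $\rr$ is strictly increasing; if in addition $\rr(0)=0$ or $P$ has no atoms, then $Q:\B^d\to\R^d$ is a homeomorphism with inverse $F$. In particular, $Q_n$ is unique on all of $\B^d$ with probability tending to one. The matrix $A(x)$ is invertible by Lemma~\ref{lem:smooth}. For a positive continuous $\omega$ on $[0,\infty)$, set
\[
W_n^\omega(v)=\sqrt n\,\omega(t_n(v))\big(Q_n(v)-Q(v)\big),\qquad
L_n^\omega(v)=-\omega(|Q(v)|)\,A(Q(v))^{-1}\G_n\psi_{Q(v)} .
\]

\begin{Theor}\label{thm:free}
Let Assumption~\ref{as:R} hold.
\begin{enumerate}[label=(\roman*)]
\item If $\omega=O(\lambda)$ and $P$ satisfies Assumption~\ref{as:P}, then $\sup_{\B^d}|W_n^\omega-L_n^\omega|\to0$ in probability. Moreover, $W_n^\omega$ converges in $\ell^\infty(\B^d)$ to the centered Gaussian process whose covariance at $(F(x),F(y))$ is
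\[
\omega(|x|)\,\omega(|y|)\,A(x)^{-1}\operatorname{Cov}\big(\psi_x(Z),\psi_y(Z)\big)A(y)^{-1}.
\]
\item If $\rr(0)=0$ and $\omega/\lambda$ is unbounded, there is a law $P$, not supported on a line, for which $W_n^\omega$ does not converge in $\ell^\infty(\B^d)$.
\end{enumerate}
\end{Theor}

The next result drops regular variation. Among regularizers with $\rr(0)=0$, it covers all pairs $(\rr,P)$ allowed by Theorem~7.2 of \citet{KS}, which is the detailed version of their Theorem~1.1(v).

\begin{Prop}\label{prop:noRV}
Let $\rr\in\RRR$ be Lipschitz with $\rr(0)=0$. Without Assumptions~\ref{as:R} and~\ref{as:P}, the conclusions of Theorem~\ref{thm:free}(i) hold
\begin{enumerate}[label=(\roman*)]
\item with $\omega(t)=(1+t)^{-3}$, if $P$ is not supported on a line;
\item with $\omega(t)=\min_{1\le s\le2+2t}\rr'(s)$, if $\rr'>0$ on $(0,\infty)$ and $P$ is not a Dirac mass.
\end{enumerate}
\end{Prop}

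\section{Absolute and relative errors: the exact tail condition}\label{sec:tail}

In this section, the support of $P$ has at least three points. Fix $\kappa\ge0$, let $H(t)=\P[|Z|>t]$, and define, for $t\ge1$,
\[
U(t)=\E[\min(|Z|,t)^4],\qquad m(t)=\frac{U(t)}{t^4},\qquad b(t)=t^\kappa\lambda(t),\qquad \sigma(t)=\frac{\sqrt{m(t)}}{b(t)} .
\]
The quantity $\sigma(t)$ is the size of the critical term in the radial fluctuation of a weighted quantile of norm $t$. The function $U$ is non-decreasing, while $m$ decreases to $0$. The critical terms at two radii decorrelate once \emph{both} functions have changed substantially. We therefore set $\tau_0=1$ and, as long as $\tau_k<\infty$,
\[
\tau_{k+1}=\inf\big\{t\ge\tau_k:\ U(t)\ge2U(\tau_k)\text{ and }m(t)\le m(\tau_k)/2\big\},\qquad
\sigma_k=\sup_{\tau_k\le t<\tau_{k+1}}\sigma(t),
\]
with $\inf\emptyset=\infty$. There are finitely many blocks $[\tau_k,\tau_{k+1})$ exactly when $\E|Z|^4<\infty$. Our condition is
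\begin{equation}\label{eq:C}
\sup_{t\ge1}\sigma(t)<\infty\qquad\text{and}\qquad\sum_k\exp(-\ve/\sigma_k^2)<\infty\quad\text{for all }\ve>0.\tag{$\mathrm C_\kappa$}
\end{equation}

\begin{Theor}\label{thm:iff}
Let Assumptions~\ref{as:R} and~\ref{as:P} hold, let $\kappa\in[0,1]$, and put $\omega(t)=(1+t)^{-\kappa}$. Then $\sqrt n\,\omega(|Q|)(Q_n-Q)$ converges in $\ell^\infty(\B^d)$ if and only if \eqref{eq:C} holds. In that case it equals $L_n^\omega+o_{\rm P}(1)$ uniformly over $\B^d$, and its limit is the Gaussian process described in Theorem~\ref{thm:free}(i).
\end{Theor}

In most cases the blocks can be eliminated.

\begin{Corol}\label{cor:test}
In the setting of Theorem~\ref{thm:iff}, let $\gamma=1+\beta-\kappa$.
\begin{enumerate}[label=(\roman*)]
\item If $0<\gamma<2$, then \eqref{eq:C} is equivalent to \eqref{eq:test}.
\item If $b(t)\asymp t^{-2}$, then \eqref{eq:C} is equivalent to $\E|Z|^4<\infty$.
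\item If $\liminf_{t\to\infty}t^2b(t)=0$, in particular if $\gamma>2$, then \eqref{eq:C} fails.
\end{enumerate}
\end{Corol}

\begin{Example}
Take $\rr=\rr_a$ and $\kappa=0$. If $a<1$, the unweighted process $\sqrt n(Q_n-Q)$ converges in $\ell^\infty(\B^d)$ when $\E|Z|^{2+2a}<\infty$, and also when $H(t)=o(t^{-2-2a}/\log\log t)$. It does not converge when $H(t)\asymp t^{-2-2a}/\log\log t$. If $a=1$, it converges if and only if $\E|Z|^4<\infty$. If $a>1$, it never converges. Hence, for $a\le1$, all the quantile contours can be estimated simultaneously at rate $n^{-1/2}$, although they fill the whole space. The relative error tolerates far heavier tails: for $\kappa=1$ and $a<1/2$, multivariate Cauchy laws satisfy \eqref{eq:test}.
\end{Example}

\begin{Example}
Take $\rr\equiv1$, and let $P$ have a density bounded by a multiple of $(1+|z|)^{-2}$. The classical geometric quantile process $\sqrt n(Q_n-Q)/(1+|Q|)$ converges in $\ell^\infty(\B^d)$ if and only if $\E|Z|^4<\infty$. No exponent $\kappa<1$ is possible, even when $P$ has compact support.
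\end{Example}

Thus the tail of the regularizer, and not only its behaviour at the origin, has statistical consequences. The next result explains why Theorem~\ref{thm:iff} stops at $\kappa=1$.

\begin{Prop}\label{prop:kappa}
Let Assumptions~\ref{as:R} and~\ref{as:P} hold, let $\kappa>1$, and put $\omega(t)=(1+t)^{-\kappa}$. Then \eqref{eq:C} implies that $W_n^\omega$ converges in $\ell^\infty(\B^d)$. If $\kappa<1+\beta$, there is a law satisfying Assumption~\ref{as:P} for which $W_n^\omega$ converges although \eqref{eq:C} fails.
\end{Prop}

\section{Stability with respect to the regularizer}\label{sec:stab}

The L\'evy distance $\dL(\rr,\tilde\rr)$ is the smallest $\ve\ge0$ such that $\rr(s)\le\tilde\rr(s+\ve)+\ve$ and $\tilde\rr(s)\le\rr(s+\ve)+\ve$ for all $s\ge0$. If one of these inequalities fails at $s$, then $|\rr-\tilde\rr|>\ve$ on $[s,s+\ve]$. Hence $\dL(\rr,\tilde\rr)^2\le\|\rr-\tilde\rr\|_{L^1}$. Assumptions~\ref{as:R} and~\ref{as:P} are not used in this section, so $\rr\equiv1$ is allowed together with atoms.

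\begin{Theor}\label{thm:stab}
\begin{enumerate}[label=(\roman*)]
\item Suppose that $P$ is not supported on a line. There are $C,\delta>0$, depending only on $P$, such that for every $L$-Lipschitz $\rr\in\RRR$, every $\tilde\rr\in\RRR$ and every $v\in\B^d$, the quantiles $q=Q_P^\rr(v)$ and $\tilde q=Q_P^{\tilde\rr}(v)$ satisfy
\[
|q-\tilde q|\le C\,\frac{1+L}{\rr(\delta)}\,\big(1+\max(|q|,|\tilde q|)\big)^3\,\dL(\rr,\tilde\rr).
\]
\item In the setting of Proposition~\ref{prop:noRV}(ii), $\omega(\max(|q|,|\tilde q|))\,|q-\tilde q|\le C(\rr,P)\,\dL(\rr,\tilde\rr)$ for all $v\in\B^d$, $\tilde\rr\in\RRR$ and $\tilde\rr$-quantiles $\tilde q$ of index $v$.
\item Let $P$ be uniform on $\{0,-e_1,e_2,-e_2\}$, where $e_1,e_2$ are the first two coordinate vectors, and let $v=e_1/2$. Then $|Q_P^{1}(v)-Q_P^{\tilde\rr}(v)|\ge\dL(1,\tilde\rr)/2$ for every $\tilde\rr\in\RRR$.
\end{enumerate}
\end{Theor}

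By (iii), the bound in (i) on the distance to geometric quantiles is attained, up to a constant, along every sequence of regularizers approaching $1$. The gain over \eqref{eq:KS} can be large. As $a\to\infty$, we have $\dL(1,\rr_a)\sim(\log a)/a$, whereas $\|1-\rr_a\|_{L^1}^{1/2}\sim a^{-1/2}$.

\appendix
\section{Supplementary material -- Proofs}\label{app}

\subsection{Notation and tools}

The positive constants $c,C$ may change from line to line. They may depend on $d,\rr,P$ and the weight, but not on $n$ or on the points considered. Given $x\ne0$, we always write
\[
t=|x|,\qquad e=x/t,\qquad \Pi=\Id-ee^T .
\]
We put $|x\wedge y|^2=|x|^2|y|^2-\ps xy^2$, and $\|\cdot\|_2$ is the norm of $L^2(P)$. For $y=s\theta$ with $s>0$ and $|\theta|=1$,
\begin{equation}\label{eq:hess}
\nabla^2\rR(y)=\rr'(s)\,\theta\theta^T+\frac{\rr(s)}s(\Id-\theta\theta^T).
\end{equation}
We freely use the uniform convergence theorem and Potter's bounds for regularly varying functions. As $\lambda$ is integrable, they give $\sum_j2^j\lambda(2^j)<\infty$ and $t\lambda(t)\to0$. In particular, $\|\nabla^2\rR(y)\|\le C/|y|$.

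A point $x$ is an empirical quantile of index $v$ if and only if $v\in\partial M_{P_n}(x)$. This set is the closed convex hull of the limit points of $P_n\psi_{x'}$ as $x'\to x$ through points outside the sample \citep[Theorem~25.6]{Roc}. Consequently, when $F$ is continuous,
\begin{equation}\label{eq:sub}
\sqrt n\big(\partial M_{P_n}(x)-F(x)\big)\subset\overline{\operatorname{conv}}\,\{\text{limit points of }\G_n\psi_{x'}\text{ as }x'\to x\}.
\end{equation}

A class of functions is of \emph{VC type} with envelope $E$ if, for every probability measure $\nu$ and $\delta\in(0,1)$, it is covered by $(C/\delta)^C$ balls of radius $\delta\|E\|_{L^2(\nu)}$ in $L^2(\nu)$. Vector-valued functions are treated coordinatewise. Sums and products of such classes are of VC type, with the sums and products of the envelopes. A VC-subgraph class is of VC type for any of its envelopes, with constants depending only on its index. This applies to subclasses of semialgebraic families \citep{SY} and, since $\rr$ is monotone, to $\{\rr(|x-\cdot|):x\in\R^d\}$. All our classes are jointly Borel in $z$ and a finite-dimensional parameter, so the usual measurability requirements are met. We use the following facts. For the above and for (E1)--(E2), see Sections~2.2, 2.3, 2.5, 2.6 and 2.14.1 of \citet{VW}.
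\begin{enumerate}[label=(E\arabic*)]
\item A class of VC type with $\|E\|_2<\infty$ is Donsker, and $\E\sup_f|\G_nf|^2\le C\|E\|_2^2$.
\item Let $\G_n^\circ f=n^{-1/2}\sum_i\epsilon_if(Z_i)$, with independent random signs $\epsilon_i$. For a class of VC type, conditionally on the sample, $\sup_f|\G_n^\circ f|>\ve$ has probability at most $2\exp(-c\ve^2/P_nE^2)$. For any class with $\sup_f\|f\|_2^2\le\ve^2/8$, we have $\P[\sup_f|\G_nf|>\ve]\le4\P[\sup_f|\G_n^\circ f|>\ve/4]$.
\item For $K\ge1$, with probability at least $1-1/K$, $P_n[|z|>s]\le KH(s)$ for all $s\ge0$ \citep{Dan}.
\item Call a class pre-Gaussian if the centered Gaussian process with covariance $\operatorname{Cov}_P$ indexed by it has a version that is tight in the supremum norm. Then the variances are bounded, and the covering numbers for the standard deviation pseudo-metric satisfy $\delta^2\log N(\delta)\to0$ as $\delta\to0$. This is Sudakov's minoration; see Corollary~3.19 of \citet{LT}.
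\end{enumerate}

We call a family $(f_x)$ \emph{negligible} if
\[
\lim_{t_1\to\infty}\limsup_{n\to\infty}\P\Big[\sup_{|x|\ge t_1}|\G_nf_x|>\ve\Big]=0\qquad\text{for all }\ve>0 .
\]
By asymptotic equicontinuity, a Donsker family whose variances tend to $0$ as $|x|\to\infty$ is negligible. The family $(\psi_x)$ is of VC type with a constant envelope, and $\|\psi_x-e\|_2\to0$ as $t\to\infty$. Hence it is Donsker and negligible.

\subsection{Proofs for Section~\ref{sec:free}}

\begin{Lem}\label{lem:smooth}
Under Assumptions~\ref{as:R} and~\ref{as:P}, or under those of Proposition~\ref{prop:noRV}, the map $F$ is $C^1$ and its Jacobian $A(x)$ is positive definite for all $x$.
\end{Lem}

\begin{proof}
If $\rr(0)=0$, then \eqref{eq:hess} is bounded and tends to $\rr'(0)\Id$ as $y\to0$. So $\rR$ is $C^2$ with a bounded Hessian, and dominated convergence applies. Otherwise, $P$ has a bounded density and \eqref{eq:hess} is dominated by the locally integrable function $C/|y|$. Then $A$ is continuous, and it is the Jacobian of $F$ by Fubini's theorem, since segments are $P$-null.

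If $\ps\Delta{A(x)\Delta}=0$ for some $\Delta\ne0$, then \eqref{eq:hess} shows that, almost surely, $Z\in x+\R\Delta$ and $\rr'(|x-Z|)=0$. Each set of assumptions excludes this.
\end{proof}

The next lemma is deterministic. It allows different scalings of the argument and of the value of $F$.

\begin{Lem}\label{lem:inv}
Let $x\in\R^d$, and let $S,T$ be invertible matrices such that $J=T^{-1}A(x)S$ satisfies $\|J^{-1}\|\le C_0$, where $C_0\ge1$. Let $0<\ve\le1/(2C_0)$. Suppose that $|T^{-1}\G_n\psi_x|\le L$ and that, for all $|y|<\eta$,
\[
\|T^{-1}(A(x+Sy)-A(x))S\|\le\ve,\qquad |T^{-1}\G_n(\psi_{x+Sy}-\psi_x)|\le\ve .
\]
If $Q_n$ is unique and $\eta\sqrt n>2C_0(L+1)$, then
\[
\big|S^{-1}\big\{\sqrt n\,(Q_n(F(x))-x)+A(x)^{-1}\G_n\psi_x\big\}\big|\le3C_0^2(L+1)\,\ve .
\]
\end{Lem}

\begin{proof}
Let $|y|<\eta$ and $g\in\partial M_{P_n}(x+Sy)$. By the hypotheses and \eqref{eq:sub},
\[
T^{-1}(g-F(x))=Jy+n^{-1/2}T^{-1}\G_n\psi_x+R,\qquad |R|\le\ve(|y|+n^{-1/2}).
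\]
Hence the set-valued map $y\mapsto y-J^{-1}T^{-1}(\partial M_{P_n}(x+Sy)-F(x))$ sends the closed ball of radius $2C_0(L+1)n^{-1/2}$ into itself. It has a closed graph and non-empty convex values, so Kakutani's theorem provides a fixed point $y$. Then $F(x)\in\partial M_{P_n}(x+Sy)$, that is, $Q_n(F(x))=x+Sy$. Take $g=F(x)$ in the display and multiply by $\sqrt nJ^{-1}$.
\end{proof}

The map $x\mapsto\psi_x$ is continuous into $L^2(P)$, because $\rr(0)P[\{x\}]=0$. Lemma~\ref{lem:inv} with $S=T=\Id$ and the Donsker property of $(\psi_x)$ therefore give a locally uniform expansion, of the kind found in \citet{Kol}:
\begin{equation}\label{eq:local}
\sup_{|x|\le t_1}\big|\sqrt n\,(Q_n(F(x))-x)+A(x)^{-1}\G_n\psi_x\big|=o_{\rm P}(1)\qquad\text{for every }t_1<\infty .
\end{equation}

Strong convexity of the geometric objective on bounded sets is standard \citep{CCZ}. We need its rate of decay at infinity, separately in the radial and tangential directions. Put $D_x=\lambda(t)\Id+\Pi/t$.

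\begin{Lem}\label{lem:curv}
There are $c,t_0>0$ with the following properties. For $t\ge t_0$, we have $A(x)\ge cD_x$. With probability tending to one, for $\nu\in\{P,P_n\}$, all $x,y$ with $t\ge\max(t_0,|y|)$, and all $g\in\partial M_\nu(x)$ and $g'\in\partial M_\nu(y)$,
\begin{equation}\label{eq:mono}
\ps{g-g'}{x-y}\ge c\,\ps{x-y}{D_x(x-y)} .
\end{equation}
\end{Lem}

\begin{proof}
Choose a ball $B=\{|z|\le K\}$ with $P[B]>0$. If $P$ is not supported on a line, choose it so that $P[\,\cdot\,|B]$ is not either. Let $t$ be large, $z\in B$ and $s=|x-z|\in[t/2,2t]$. Since $\rr(s)/s\ge\rr'(s)$ for large $s$, \eqref{eq:hess} gives
\begin{equation}\label{eq:two}
\ps\Delta{\nabla^2\rR(x-z)\Delta}\ge\rr'(s)|\Delta|^2,\qquad
\ps\Delta{\nabla^2\rR(x-z)\Delta}\ge c\,t^{-3}|(x-z)\wedge\Delta|^2 .
\end{equation}
Suppose first that $P$ is not supported on a line. With $\mu_B,\Sigma_B$ the mean and covariance of $\nu[\,\cdot\,|B]$,
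\[
\int|(x-z)\wedge\Delta|^2\,\nu[dz|B]=|(x-\mu_B)\wedge\Delta|^2+\operatorname{tr}(\Sigma_B)|\Delta|^2-\ps\Delta{\Sigma_B\Delta}\ge c\big(|x\wedge\Delta|^2+|\Delta|^2\big).
\]
Indeed, $|\mu_B|\le K$ and the second largest eigenvalue of $\Sigma_B$ is bounded below. For $\nu=P_n$, this and $\nu[B]\ge c$ hold with probability tending to one, by the law of large numbers. Averaging the two bounds in \eqref{eq:two} and using $\rr'(s)+t^{-3}\ge c\lambda(t)$, we obtain
\begin{equation}\label{eq:near}
\int_B\ps\Delta{\nabla^2\rR(x-z)\Delta}\,d\nu(z)\ge c\big(\lambda(t)|\Delta|^2+t^{-3}|x\wedge\Delta|^2\big)=c\ps\Delta{D_x\Delta}.
\end{equation}
In the other case of Assumption~\ref{as:P}(a), the first bound in \eqref{eq:two} is at least $c\lambda(t)|\Delta|^2$. Adding a small multiple of the second bound, and using $|(x-z)\wedge\Delta|^2\ge|x\wedge\Delta|^2/2-K^2|\Delta|^2$, gives \eqref{eq:near} again. This proves the first claim.

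For \eqref{eq:mono}, let $\Delta=x-y$. The points $x_u=x-u\Delta$, $0\le u\le1/4$, satisfy $t/2\le|x_u|\le t$ and $|x_u\wedge\Delta|=|x\wedge\Delta|$. Integrate \eqref{eq:near} over these points. By convexity, the rest of the segment $[x,y]$ and the mass outside $B$ contribute non-negatively to the left-hand side of \eqref{eq:mono}.
\end{proof}

\begin{Lem}\label{lem:van}
If the families $\omega(t)\lambda(t)^{-1}\ps e{\psi_x}$ and $\omega(t)\sqrt{t/\lambda(t)}\,\Pi\psi_x$ are negligible, then the conclusions of Theorem~\ref{thm:free}(i) hold for $\omega$.
\end{Lem}

\begin{proof}
Define the norm $|g|_x=|\ps eg|/\lambda(t)+\sqrt{t/\lambda(t)}\,|\Pi g|$. By the Cauchy--Schwarz inequality, $\ps g\Delta\le\sqrt{\lambda(t)}\,|g|_x\ps\Delta{D_x\Delta}^{1/2}$. Hence
\begin{equation}\label{eq:dual}
\ps g\Delta\ge c\ps\Delta{D_x\Delta}\quad\Longrightarrow\quad|\Delta|\le C|g|_x .
\end{equation}
Let $x=Q(v)$ with $|x|>t_1\ge t_0$, and let $y=Q_n(v)$. If $|y|\le|x|$, apply \eqref{eq:mono} with $\nu=P_n$, $g=P_n\psi_x$ and $g'=v=F(x)$. This gives $\sqrt n|x-y|\le C|\G_n\psi_x|_x$. If $|y|>|x|$, apply \eqref{eq:mono} with $\nu=P$ and the roles of $x$ and $y$ exchanged. This gives $|x-y|\le C|F(y)-v|_y$, where $v\in\partial M_{P_n}(y)$. Also, $|A(x)^{-1}g|\le C|g|_x$ by \eqref{eq:dual}. Using \eqref{eq:sub}, we conclude that, with probability tending to one,
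\[
\sup_{|Q(v)|>t_1}\big(|W_n^\omega(v)|+|L_n^\omega(v)|\big)\le C\sup_{|x|>t_1}\omega(t)\,|\G_n\psi_x|_x .
\]
By hypothesis, the right-hand side is small with high probability when $t_1$, and then $n$, are large. On $\{|Q|\le t_1\}$, \eqref{eq:local} gives $W_n^\omega-L_n^\omega=o_{\rm P}(1)$ uniformly, and $L_n^\omega$ is a bounded linear image of the weakly convergent process $(\G_n\psi_x)$. So $L_n^\omega$ is asymptotically tight on $\B^d$, and $W_n^\omega-L_n^\omega=o_{\rm P}(1)$ uniformly on $\B^d$. The multivariate central limit theorem identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(i) If $\omega=O(\lambda)$, both coefficients in Lemma~\ref{lem:van} are bounded, and $(\psi_x)$ is negligible.

(ii) Choose $s_1\ge1$ and $s_{j+1}\ge4s_j$ with $\omega(s_j)\ge2^j\lambda(s_j)$ for all $j$. Let
\[
P=\tfrac14(\delta_{e_2}+\delta_{-e_2})+\sum_{j\ge1}2^{-j-1}\delta_{2s_je_1},\qquad x_j=s_je_1 .
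\]
By symmetry, $e_1$ is an eigenvector of $A(x_j)$. As $|s_j-2s_i|\ge s_j/2$ for all $i$, \eqref{eq:hess} shows that its eigenvalue is at most $C\lambda(s_j)$. The variable $\ps{e_1}{\psi_{x_j}(Z)}$ exceeds a fixed $c>0$ with probability at least $1/2$, and is negative with probability at least $2^{-j-1}$. Its variance is therefore at least $c2^{-j}$. By \eqref{eq:local}, the limit of $\ps{e_1}{W_n^\omega(F(x_j))}$ is Gaussian with variance at least $c2^j$. This rules out a tight limit in $\ell^\infty(\B^d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noRV}]
Lemma~\ref{lem:curv} holds with $D_x$ replaced by $\omega(t)\Id$. In case (i), this uses only the second bound in \eqref{eq:two}, which does not rely on Assumption~\ref{as:R}. In case (ii), we have $\omega(t)\le1/(1+2t)$, so $\nabla^2\rR(x-z)\ge\min(\rr'(s),\rr(s)/s)\Id\ge c\,\omega(t)\Id$ for $z\in B$ and large $t$. In both cases $\omega$ is non-increasing, which suffices for the integration along the segment. The proof of Lemma~\ref{lem:van} now applies with $|g|_x=|g|/\omega(t)$, since $(\psi_x)$ is negligible.
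\end{proof}

\subsection{Proofs for Section~\ref{sec:tail}}

For $t\ge1$, let $\varphi_t(z)=\min(1,|z|/t)$, so that $m(t)=P\varphi_t^4\ge H(t)$ and $m(t)\ge ct^{-4}$. Let $c_x(z)=\ps e{x-z}/|x-z|$, with $c_x(x)=0$. We split the radial part of $\psi_x$ as
\begin{equation}\label{eq:split}
\ps e{\psi_x}=\rr(t)-\rho_x-h_x,
\end{equation}
where
\begin{align*}
\rho_x(z)&=\big(\rr(t)-\rr(|x-z|)\big)\I[|z|\le t/2],\\
h_x(z)&=\rr(|x-z|)\big(1-c_x(z)\big)+\big(\rr(t)-\rr(|x-z|)\big)\I[|z|>t/2].
\end{align*}
For $|z|\le t/2$ we have $c_x(z)\ge0$ and $1-c_x(z)^2=|\Pi z|^2/|x-z|^2$. It follows that
\begin{equation}\label{eq:bounds}
|h_x|\le C\varphi_t^2,\qquad|\Pi\psi_x|\le C\varphi_t,\qquad|\rho_x(z)|\le C\lambda(t)\min(|z|,t).
\end{equation}

Consider any collection of pairs $(a,x)$ with $a>0$ and $a\varphi_t^2\le E$. The corresponding functions $ah_x$ form a class of VC type with envelope $CE$, with constants that do not depend on the collection. Indeed, $a(1-c_x)$ and $a\I[|z|>t/2]$ belong to semialgebraic families and are bounded by $CE$, while the remaining factors form classes of VC type with constant envelopes. In the same way, the functions $a\Pi\psi_x$ with $a\varphi_t\le E$ form a class of VC type with envelope $CE$.

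\begin{Lem}\label{lem:negl}
Let $\kappa\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $\E|Z|^2<\infty$, the family $t\Pi\psi_x(z)+\Pi z$ tends to $0$ in $L^2(P)$ as $t\to\infty$ and is negligible. If $\E|Z|^4<\infty$, the same holds for $t^2h_x(z)-|\Pi z|^2/2$.
\item If $\sigma$ is bounded, then $\rho_x(z)/b(t)-\I[\kappa=0]\,\rr'(t)\lambda(t)^{-1}\ps ez$ is negligible.
\item If $\E|Z|^4=\infty$ and \eqref{eq:C} holds, then $h_x/b(t)$ is negligible.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The two families are of VC type with envelopes $C|z|$ and $C|z|^2$. For fixed $z$ they tend to $0$, uniformly in $e$. Apply dominated convergence and (E1).

(ii) Since $\sqrt{H(s)}\le Cs^\kappa\lambda(s)$ for $s\ge1$, we have $\int_0^\infty(1+s)^{-\kappa}\sqrt{H(s)}\,ds<\infty$. Put $w_x(z)=(t-|x-z|)\I[|z|\le t/2]$ and $\chi_{x,s}=\I[0<s<w_x]-\I[w_x<s<0]$. Then
\[
\frac{\rho_x-\I[\kappa=0]\rr'(t)w_x}{b(t)}=\int_{-t/2}^{t/2}k(t,s)\chi_{x,s}\,ds,\qquad k(t,s)=\frac{\rr'(t-s)-\I[\kappa=0]\rr'(t)}{b(t)} .
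\]
By regular variation, $|k(t,s)|\le C(1+|s|)^{-\kappa}$ for $|s|\le t/2$, and $k(t,s)\to0$ as $t\to\infty$ for fixed $s$. The family $(\chi_{x,s})$ is semialgebraic. For fixed $s$ it has envelope $\I[|z|>|s|]$, because $|w_x(z)|\le|z|$. By (E1), the expected supremum over $t\ge t_1$ of $|\G_n|$ applied to the left-hand side is at most
\[
C\int_\R\ \sup_{t\ge\max(t_1,2|s|)}|k(t,s)|\ \sqrt{H(|s|)}\,ds .
\]
This tends to $0$ as $t_1\to\infty$, which settles the case $\kappa>0$. If $\kappa=0$, Minkowski's inequality gives $(\E|Z|^2)^{1/2}\le\int_0^\infty\sqrt H<\infty$. The semialgebraic family $w_x(z)-\ps ez$ is then negligible as in (i), and $\rr'/\lambda\le1$.

(iii) Both conditions defining $\tau_{k+1}$ are monotone in $t$, and $U$ and $m$ are continuous. Hence each block satisfies
\begin{equation}\label{eq:block}
U\le2U(\tau_k)\ \text{ on the whole block},\qquad\text{or}\qquad m\ge m(\tau_k)/2\ \text{ on the whole block}.
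\end{equation}
On the block, $\varphi_t^2/b(t)=\sigma(t)\min(|z|,t)^2/\sqrt{U(t)}=\sigma(t)\varphi_t^2/\sqrt{m(t)}$. In the two cases of \eqref{eq:block}, we bound this respectively by
\[
E_k(z)=\sigma_k\frac{\min(|z|,\tau_{k+1})^2}{\sqrt{U(\tau_k)}}\qquad\text{or}\qquad E_k(z)=\sigma_k\frac{\varphi_{\tau_k}(z)^2}{\sqrt{m(\tau_{k+1})}} .
\]
Either way, $PE_k^2\le2\sigma_k^2$, and $E_k$ is a continuous non-decreasing function of $|z|$ that vanishes at $0$. On the event in (E3), we thus have $P_nE_k^2\le2K\sigma_k^2$ for all $k$ \emph{simultaneously}. Since \eqref{eq:C} forces $\sigma_k\to0$, (E2) gives, for $k_0$ large and all $n$,
\[
\P\Big[\sup_{t\ge\tau_{k_0}}|\G_nh_x|/b(t)>\ve\Big]\le\frac4K+8\sum_{k\ge k_0}\exp\Big(-\frac{c\ve^2}{K\sigma_k^2}\Big).
\]
Let $k_0\to\infty$, and then $K\to\infty$.
\end{proof}

\begin{Lem}\label{lem:exp}
Suppose that $\E|Z|^2<\infty$ and $\sqrt{H(t)}=o(t\lambda(t))$, and let $\mu=\E Z$. Let $x'=t'e+w$ with $w\perp e$. As $t\to\infty$, $t'/t\to1$ and $w\to0$, uniformly in $e$,
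\begin{gather*}
\ps e{A(x')e}=\rr'(t)+t^{-3}\E|\Pi Z|^2+o(\lambda(t)),\\
\Pi A(x')e=t^{-2}(\Pi\mu+o(1)),\qquad \Pi A(x')\Pi=t^{-1}(\Pi+o(1)).
\end{gather*}
\end{Lem}

\begin{proof}
Let $|z|\le t/2$ and write $x'-z=s\theta$. Then $s\in[t/4,2t]$ and $\Pi\theta=(w-\Pi z)/s$. By \eqref{eq:hess}, the three blocks of $\nabla^2\rR(x'-z)$ are
\[
\rr'(s)\ps e\theta^2+\frac{\rr(s)}s|\Pi\theta|^2,\qquad
\Big(\rr'(s)-\frac{\rr(s)}s\Big)\ps e\theta\,\Pi\theta,\qquad
\frac{\rr(s)}s\Pi+\Big(\rr'(s)-\frac{\rr(s)}s\Big)\Pi\theta\theta^T\Pi .
\]
They are bounded by $C\lambda(t)(1+|z|^2)$, $Ct^{-2}(1+|z|)$ and $C/t$. For fixed $z$, we have $s/t\to1$, $\rr'(s)-\rr'(t)=o(\lambda(t))$ and $s\rr'(s)\to0$. So the blocks equal $\rr'(t)+t^{-3}|\Pi z|^2+o(\lambda(t))$, $t^{-2}(\Pi z+o(1))$ and $t^{-1}(\Pi+o(1))$. By dominated convergence, the region $|z|\le t/2$ produces the stated expansions.

It remains to show that the other region contributes $o(\min(\lambda(t),t^{-2}))$. Let $\pi=H(t/2)$, so that $\sqrt\pi=o(1/t)$ and $\sqrt\pi=o(t\lambda(t))$. It suffices to check that
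\[
\int_{|z|>t/2}\|\nabla^2\rR(x'-z)\|\,dP(z)\le C\sqrt\pi/t .
\]
If $\rr(0)=0$, the integral is at most $C\pi\le C\sqrt\pi/t$. Otherwise, assume $\pi>0$ and split the integral according to whether $|x'-z|\le\varrho$, where $\varrho=t\sqrt\pi\le1$. The density bound gives $C(t^{-2}\varrho^{d-1}+\pi/\varrho)\le C\sqrt\pi/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}: sufficiency]
Assume \eqref{eq:C}. Note that $b(t)\ge c\sqrt{m(t)}\ge ct^{-2}$.
\medskip

\noindent\emph{Case 1: $\kappa>\beta/2$.} We check the hypotheses of Lemma~\ref{lem:van}, starting with the radial family. By Lemma~\ref{lem:negl}(ii), $\rho_x/b(t)$ is negligible. So is $h_x/b(t)$. Indeed, if $\E|Z|^4=\infty$, this is Lemma~\ref{lem:negl}(iii). Otherwise it follows from Lemma~\ref{lem:negl}(i), because $t^2b(t)$ has index $1+\kappa-\beta>1-\beta/2\ge0$ and thus tends to infinity. By \eqref{eq:split}, the radial family is negligible.

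For the tangential family, let $u_j=2^j\lambda(2^j)$ and $g_j=4^{\kappa j}u_j$ for $j\ge0$. Since $H\le Cb^2$, we have $4^iH(2^i)\le Cg_iu_i$. By (E1),
\[
\E\sup_{2^j\le t<2^{j+1}}\frac{t^{1-2\kappa}}{\lambda(t)}|\G_n\Pi\psi_x|^2\le\frac C{g_j}\,\E[\min(|Z|,2^j)^2]\le\frac C{g_j}\sum_{i\le j}g_iu_i .
\]
As $g_{j+1}/g_j\to2^{2\kappa-\beta}>1$, we have $\sum_{j\ge i}1/g_j\le C/g_i$. The right-hand sides therefore sum over $j$ to at most $C\sum_iu_i<\infty$, and the tangential family is negligible.

Lemma~\ref{lem:van} now gives the conclusions for $W_n^\omega$. So far we have not used $\kappa\le1$. With $\kappa\le1$, they imply $\sup_{\B^d}|Q_n-Q|/(1+t_n)=O_{\rm P}(n^{-1/2})$. Hence $\omega(t_n)/\omega(|Q|)\to1$ uniformly in probability, which completes this case.
\medskip

\noindent\emph{Case 2: $\kappa\le\beta/2$.} Here $b$ is integrable, since either $\kappa=0$ or its index is less than $-1$. So $\int_0^\infty\sqrt H<\infty$ and $\E|Z|^2<\infty$. Moreover $\sqrt H=o(b)$: either $\E|Z|^4=\infty$ and $\sigma(t)\to0$, or $H(t)=o(t^{-4})$. As $b(t)\le t\lambda(t)$, Lemma~\ref{lem:exp} applies. We will use Lemma~\ref{lem:inv} with
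\[
S_x=t^\kappa ee^T+\Pi,\qquad T_x=b(t)ee^T+\Pi/t .
\]
Let $x'=x+S_xy$. Below, $o(1)$ refers to $t\to\infty$ and $y\to0$, uniformly in $e$. Since $\kappa\le1$ and $t^2b(t)\ge c$, Lemma~\ref{lem:exp} shows that, in the decomposition $\R e\oplus e^\perp$,
\begin{equation}\label{eq:J}
T_x^{-1}A(x')S_x=\begin{pmatrix}\big(\rr'(t)+t^{-3}\E|\Pi Z|^2\big)/\lambda(t)&(\Pi\mu)^T/(t^2b(t))\\[1mm] t^{\kappa-1}\Pi\mu&\mathrm I_{d-1}\end{pmatrix}+o(1).
\end{equation}
This matrix has bounded entries. Its determinant is $(\rr'(t)+t^{-3}\E|\Pi(Z-\mu)|^2)/\lambda(t)$, which is bounded below by Assumption~\ref{as:P}(a). Hence $T_x^{-1}A(x)S_x$ has a bounded inverse for large $t$, and $T_x^{-1}(A(x')-A(x))S_x=o(1)$.

Next, \eqref{eq:split} and Lemma~\ref{lem:negl} show that $T_x^{-1}\psi_x-\ell_x$ is negligible, where
\[
\ell_x(z)=-\Big(\I[\kappa=0]\frac{\rr'(t)}{\lambda(t)}\ps ez+\I\big[\E|Z|^4<\infty\big]\frac{|\Pi z|^2}{2t^2b(t)}\Big)e-\Pi z .
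\]
The $\ell_x$ form a bounded subset of a finite-dimensional space of square-integrable polynomials. By regular variation, the coefficients of $\ell_{x'}-\ell_x$ are $o(1)$. Let $e',\Pi'$ be associated with $x'$. Then $|\Pi'e|=|\Pi e'|\le C|y|/t$, so that
\[
T_x^{-1}T_{x'}=\frac{b(|x'|)}{b(t)}\ps e{e'}\,e{e'}^T+\frac{e(\Pi'e)^T}{b(t)|x'|}+t\,b(|x'|)(\Pi e'){e'}^T+\frac t{|x'|}\Pi\Pi'=\Id+o(1).
\]
Write $T_x^{-1}\G_n\psi_{x'}=(T_x^{-1}T_{x'})\,T_{x'}^{-1}\G_n\psi_{x'}$. We deduce the following. Given $\delta>0$, there is $L$ such that for every $\ve>0$ there are $t_1,\eta$ for which, with probability at least $1-\delta$ for large $n$,
\[
\sup_{t\ge t_1}|T_x^{-1}\G_n\psi_x|\le L,\qquad\sup_{t\ge t_1,\ |y|<\eta}|T_x^{-1}\G_n(\psi_{x'}-\psi_x)|\le\ve .
\]
Lemma~\ref{lem:inv} therefore applies simultaneously to all $x$ of large norm. As $\|\omega(t)S_x\|\le1$, its conclusion and \eqref{eq:local} give $\sqrt n\,\omega(|Q|)(Q_n-Q)=L_n^\omega+o_{\rm P}(1)$ uniformly over $\B^d$.

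Finally, $L_n^\omega(F(x))=-\omega(t)S_x\,(T_x^{-1}A(x)S_x)^{-1}\,T_x^{-1}\G_n\psi_x$. For large $t$, this is a bounded linear image of $\G_n\ell_x$ plus a negligible term. For bounded $t$, it is a bounded linear image of $\G_n\psi_x$. Hence $L_n^\omega$ is asymptotically tight, and it converges to the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}: necessity]
Assume convergence. By \eqref{eq:local}, the limit is Gaussian with the covariance of $L_n^\omega$. Hence the family $\Phi_x=t^{-\kappa}\ps e{A(x)^{-1}\psi_x}$, $t\ge1$, is pre-Gaussian. Define $\Lambda_x>0$ and $\zeta_x\perp e$ by
\[
A(x)(e+\zeta_x)=\Lambda_xe .
\]
Then $\Lambda_x=1/\ps e{A(x)^{-1}e}\le\ps e{A(x)e}$ and $\Pi A(x)\zeta_x=-\Pi A(x)e$. By Lemma~\ref{lem:curv}, the latter gives $|\zeta_x|\le Ct|\Pi A(x)e|$ for large $t$. By \eqref{eq:split},
\begin{equation}\label{eq:key}
t^\kappa\Lambda_x\Phi_x=\rr(t)-\rho_x-h_x+\ps{\zeta_x}{\Pi\psi_x}.
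\end{equation}

\noindent\emph{Step 1. The case $\E|Z|^4<\infty$.} There are finitely many blocks and $m(t)\asymp t^{-4}$, so we must show that $\inf_{t\ge1}t^2b(t)>0$. Suppose that $t^2b(t)\to0$ along a sequence $t\to\infty$, and fix $e$. Lemma~\ref{lem:exp} applies, since $\sqrt{H(t)}=o(t^{-2})$. It gives $\Lambda_x\le C\lambda(t)$ and $t\zeta_x\to-\Pi\mu$.

Multiply \eqref{eq:key} by $t^2$. The standard deviation of the left-hand side is at most $Ct^2b(t)\to0$. On the right-hand side, $\|t^2\rho_x\|_2\le Ct^2\lambda(t)\to0$. By Lemma~\ref{lem:negl}(i), the last two terms converge in $L^2(P)$ to $-|\Pi z|^2/2+\ps{\Pi\mu}{\Pi z}$. So $|\Pi(Z-\mu)|^2$ is almost surely constant, for every $e$. Summing over an orthonormal basis shows that $|Z-\mu|^2$ is constant. Then so is every $\ps e{Z-\mu}^2$, and hence the matrix $(Z-\mu)(Z-\mu)^T$. This forces $Z$ to take at most two values, a contradiction.
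\medskip

From now on $\E|Z|^4=\infty$. Let $p(t)=P\varphi_t^2$. For each $K$ we have $t^2p(t)\le K^2+\sqrt{H(K)U(t)}$, and $U(t)\to\infty$. Hence
\begin{equation}\label{eq:p}
p(t)=o\big(\sqrt{m(t)}\big).
\end{equation}
Note that $p$, $m$ and $\lambda$ change by bounded factors over any interval $[s,2s]$.
\medskip

\noindent\emph{Step 2. Good points.} We claim that, for every large $s$, there is $x$ with $s\le t\le2s$ and
\begin{equation}\label{eq:good}
\|h_x\|_2^2\ge c\,m(t),\qquad\Lambda_x\le C\big(\lambda(t)+p(t)/t\big),\qquad\|\ps{\zeta_x}{\Pi\psi_x}\|_2\le Cp(t).
\end{equation}
Draw $x$ uniformly from the annulus $s\le|x|\le2s$, and fix $z\neq0$. The angle between $e$ and $z$ lies in $[\pi/4,\pi/2]$ with a positive probability that depends only on $d$. On this event,
\[
\max(c_x(z),0)\le\frac t{\sqrt{t^2+|z|^2/2}}\le1-c\,\varphi_t(z)^2 .
\]
For $|z|\le t/2$ we have $h_x(z)\ge\rr(t/2)(1-c_x(z))$, and for $|z|>t/2$ we have $h_x(z)\ge\rr(t)-\max(c_x(z),0)$. So $h_x(z)\ge c\varphi_t(z)^2$ on this event, once $s$ is large. The mean of $\|h_x\|_2^2$ is thus at least $c\,m(s)$. Since $\|h_x\|_2^2\le Cm(s)$ always, the first bound in \eqref{eq:good} holds with probability at least some $c_0>0$ independent of $s$.

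As $d\ge2$, the mean of $1/|x-z|$ is at most $C/s$, uniformly in $z$. By Markov's inequality, with probability larger than $1-c_0$,
\[
\int_{|z|>t/2}\|\nabla^2\rR(x-z)\|\,dP(z)\le CH(s/2)/s\le Cp(t)/t .
\]
Fix $x$ with both properties. For $|z|\le t/2$, \eqref{eq:hess} gives $\ps e{\nabla^2\rR(x-z)e}\le C(\lambda(t)+\varphi_t^2/t)$ and $|\Pi\nabla^2\rR(x-z)e|\le C\varphi_t/t$. This yields the second bound in \eqref{eq:good}, as well as $|\zeta_x|\le C\sqrt{p(t)}$. The third bound then follows from \eqref{eq:bounds}.
\medskip

\noindent\emph{Step 3. The function $\sigma$ is bounded.} Let $V(t)=\int_0^t\sqrt H$, so that $V(2t)\le2V(t)$. By \eqref{eq:bounds} and Minkowski's inequality, $\|\rho_x\|_2\le C\lambda(t)V(t)$ and $|Ph_x|\le Cp(t)$. Take standard deviations in \eqref{eq:key} at a point given by Step~2. Since the variances of $\Phi_x$ are bounded and $\kappa\le1$,
\[
\sqrt{m(s)}\le C\lambda(s)\big(s^\kappa+V(s)\big)+Cp(s)\qquad\text{for all large }s .
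\]
By \eqref{eq:p}, the last term can be absorbed into the left-hand side. Integrating and using $H\le m$, we find, for $t_1$ large and $t\ge t_1$,
\[
V(t)\le V(t_1)+C\big(t^\kappa+V(t)\big)\int_{t_1}^\infty\lambda .
\]
Choose $t_1$ with $C\int_{t_1}^\infty\lambda\le1/2$. Then $V(t)=O(t^\kappa)$, and so $\sqrt m\le Cb$. In particular, at good points, $\Lambda_x\le C(\lambda(t)+b(t)/t)\le C\lambda(t)$.
\medskip

\noindent\emph{Step 4. The series converges.} For large $k$, choose $s_k\in[\tau_k,\tau_{k+1}]$ with $\sigma(s_k)=\sigma_k$, and a good point $x_k$ with $s_k\le|x_k|\le2s_k$. Let $f_k=h_{x_k}/b(|x_k|)$, and let $\bar f_k$ be the centered version of $(h_{x_k}-\ps{\zeta_{x_k}}{\psi_{x_k}})/b(|x_k|)$. By \eqref{eq:bounds}, \eqref{eq:p} and \eqref{eq:good},
\[
\|f_k\|_2\asymp\sigma_k,\qquad|f_k|\le C\varphi_{s_k}^2/b(s_k),\qquad\|\bar f_k-f_k\|_2=o(\sigma_k).
\]
By \eqref{eq:key} and Step~3, $-\bar f_k$ is, up to an additive constant, the sum of $\rho_{x_k}/b(|x_k|)$ and a bounded multiple of $\Phi_{x_k}$. The first sequence is Donsker by Lemma~\ref{lem:negl}(ii), because $|x_k|\to\infty$. The second is pre-Gaussian. By (E4), the $L^2(P)$-covering numbers of $\{\bar f_k\}$ satisfy $\delta^2\log N(\delta)\to0$.

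We now show that distant $f_k$ are nearly orthogonal. Let $l\ge k+2j+1$ and $s=\tau_{k+j+1}$. By construction of the blocks, $m(s)\le2^{-j}m(s_k)$ and $U(s)\le2^{-j}U(s_l)$. Hence
\[
\big\|f_k\I[|z|>s]\big\|_2^2\le\frac{Cm(s)}{b(s_k)^2}\le C2^{-j}\sigma_k^2,\qquad
\big\|f_l\I[|z|\le s]\big\|_2^2\le\frac{CU(s)}{s_l^4b(s_l)^2}\le C2^{-j}\sigma_l^2 .
\]
So $|P(f_kf_l)|\le C2^{-j/2}\sigma_k\sigma_l$. Fix $j$ large, and then $k_0$ large. We obtain $\|\bar f_k-\bar f_l\|_2\ge c\max(\sigma_k,\sigma_l)$ whenever $k\ge k_0$ and $l\ge k+2j+1$. Consequently,
\[
\#\{k:\sigma_k>\delta\}\le k_0+(2j+1)N(c\delta)\le\exp\big(o(\delta^{-2})\big)\qquad\text{as }\delta\to0.
\]
Grouping the $\sigma_k$ into the intervals $(2^{-i-1},2^{-i}]$ shows that $\sum_k\exp(-\ve/\sigma_k^2)<\infty$ for all $\ve>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Parts (ii) and (iii) follow from $\sigma(t)=\sqrt{U(t)}/(t^2b(t))$.

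For (i), call a non-negative sequence $(a_j)$ \emph{thin} if it is bounded and $\sum_j\exp(-\ve/a_j^2)<\infty$ for all $\ve>0$. Equivalently, it is bounded and $\delta^2\log(1+\#\{j:a_j>\delta\})\to0$ as $\delta\to0$. Condition \eqref{eq:C} says that $(\sigma_k)$ is thin. Since $H$ is monotone and $b$ is regularly varying, \eqref{eq:test} says that $\eta_j=\sqrt{H(2^j)}/b(2^j)$ is thin. We show that both are equivalent to the thinness of $(\sigma(2^j))$.

We have $U(2^j)\le1+\sum_{i<j}16^{i+1}H(2^i)$, and $t^2b(t)$ has positive index $2-\gamma$. So, for some $\vartheta<1$,
\[
\eta_j^2\le\sigma(2^j)^2\le C\Big(\vartheta^j+\sum_{i\le j}\vartheta^{j-i}\eta_i^2\Big).
\]
If $(\eta_j)$ is bounded and $\delta$ is small, then $\sigma(2^j)>\delta$ forces $j$ to lie within $C\log(1/\delta)$ of $0$ or of an index $i$ with $\eta_i>c\delta$. Hence $(\eta_j)$ is thin if and only if $(\sigma(2^j))$ is.

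Next, $(\tau_{k+1}/\tau_k)^4\ge4$, so each interval $[2^j,2^{j+1}]$ meets at most four blocks. As $\sigma$ changes by a bounded factor on such an interval, $(\sigma_k)$ is thin if $(\sigma(2^j))$ is. Conversely, suppose that $(\sigma_k)$ is thin. The alternative \eqref{eq:block} holds on every block, including an unbounded last one. So, on each block, $\sigma(t)$ is within a factor $\sqrt2$ of a constant multiple of $1/(t^2b(t))$ or of $1/b(t)$. Both functions have non-zero index, and $\sigma$ is bounded. By Potter's bounds, each block contains at most $C\log(1/\delta)$ points $2^j$ with $\sigma(2^j)>\delta$. Hence $(\sigma(2^j))$ is thin.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Since $\kappa>1\ge\beta/2$, the first claim was established in Case~1 of the sufficiency proof.

For the second, take $0<a<\min(\kappa-1,2(1+\beta-\kappa))$, and let $P$ be spherically symmetric with $H(t)=t^{-a}$ for $t\ge1$. Assumption~\ref{as:P} holds, and $\sigma(t)\ge t^{-a/2}/b(t)\to\infty$. For $s\ge1$ and $|x|\le s$, keeping only the shell $2s\le|z|\le4s$ in the definition of $A(x)$ gives $A(x)\ge cs^{-1-a}\Id$. Integrating along $[Q(v),Q_n(v)]$ and using \eqref{eq:sub}, we obtain
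\[
|W_n^\omega(v)|+|L_n^\omega(v)|\le C(1+|Q(v)|)^{1+a-\kappa}\sup_{x\in\R^d}|\G_n\psi_x| .
\]
The exponent is negative, so we conclude as in Lemma~\ref{lem:van}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:stab}}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\ve=\dL(\rr,\tilde\rr)$, $\Delta=q-\tilde q$ and $t=\max(|q|,|\tilde q|)$. We may assume $\ve>0$. The set $\partial M_P(q)$ is the closed ball of center $F(q)$ and radius $\rr(0)P[\{q\}]$. So $v=\int g\,dP$, where $g(z)=\psi_q(z)$ for $z\ne q$ and $|g(q)|\le\rr(0)$. Likewise $v=\int\tilde g\,dP$, with $\tilde g$ built from $\tilde\rr$ and $\tilde q$. Throughout, $\psi$ and $F$ refer to $\rr$. Since $\rr$ is $L$-Lipschitz,
\begin{equation}\label{eq:sup}
|\rr(s)-\tilde\rr(s)|\le(1+L)\ve\quad\text{for }s\ge\ve,\quad\text{and for all }s\ge0\text{ if }\rr(0)=0 .
\end{equation}

(i) Pick three non-collinear points in the support of $P$. There is $\delta\in(0,1)$ such that every line is at distance at least $2\delta$ from one of them. Hence there are $K,p_0>0$ such that, for every line, the points $z$ with $|z|\le K$ at distance at least $\delta$ from it carry mass at least $p_0$. If $\ve\ge\delta$, then $|\Delta|\le2t\ve/\delta$. We may therefore assume that $\ve<\delta$ and $|\Delta|\ge3\ve$.

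Write $s=|q-z|$ and $\tilde s=|\tilde q-z|$. If $\tilde s\le\ve$, then $s\ge2\ve$, so $|\tilde g(z)|\le\tilde\rr(\ve)\le\rr(2\ve)+\ve\le|g(z)|+\ve$. Since $\Delta=(q-z)-(\tilde q-z)$, the Cauchy--Schwarz inequality gives
\[
\ps{g(z)-\tilde g(z)}\Delta\ge\big(|g(z)|-|\tilde g(z)|\big)(s-\tilde s)\ge-\ve|\Delta| .
\]
If $\tilde s>\ve$, then $|\tilde g(z)-\psi_{\tilde q}(z)|\le(1+L)\ve$ by \eqref{eq:sup}. As $\int(g-\tilde g)\,dP=0$, we deduce that
\[
\int_{\tilde s>\ve}\ps{g-\psi_{\tilde q}}\Delta\,dP\le(1+L)\ve|\Delta| .
\]
The integrand is non-negative by convexity of $\rR$. Let $|z|\le K$ be at distance at least $\delta$ from the line through $q$ and $\tilde q$, and let $\phi$ be the angle between $q-z$ and $\tilde q-z$. Then $s,\tilde s\in[\delta,t+K]$ and $\sin\phi\ge\delta|\Delta|/(s\tilde s)$. At such a point the integrand equals
\[
(\rr(s)-\rr(\tilde s))(s-\tilde s)+(1-\cos\phi)\big(\rr(s)\tilde s+\rr(\tilde s)s\big)\ge\rr(\delta)\,\frac{s+\tilde s}2\sin^2\phi\ge\frac{\rr(\delta)\delta^2|\Delta|^2}{(t+K)^3}.
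\]
Hence $p_0\,\rr(\delta)\delta^2|\Delta|\le(1+L)(t+K)^3\ve$, as required.

(ii) By \eqref{eq:sup}, $|F(\tilde q)-F(q)|=|\int(\psi_{\tilde q}-\tilde g)\,dP|\le(1+L)\ve$. On the other hand, $|F(\tilde q)-F(q)|\ge c\,\omega(t)|\Delta|$. For $t\ge t_0$, this is the version of \eqref{eq:mono} obtained in the proof of Proposition~\ref{prop:noRV}. For $t\le t_0$, it follows from Lemma~\ref{lem:smooth}.

(iii) For $\rr\equiv1$ we have $F(0)=e_1/4$ and $|F(0)-v|=1/4=P[\{0\}]$, so $q=0$. By uniqueness and symmetry, $\tilde q=se_1$ for some $s\in\R$. If $s<0$, only the atom $-e_1$ can contribute positively to the first coordinate of $\int\tilde g\,dP$, which is then at most $1/4$. So $s\ge0$, and the first coordinate of $v=\int\tilde g\,dP$ gives
\[
\tfrac12\le\tfrac14\tilde\rr(s)+\tfrac14+\tfrac12s .
\]
Thus $\tilde\rr(2s)\ge\tilde\rr(s)\ge1-2s$, which means that $\dL(1,\tilde\rr)\le2s=2|q-\tilde q|$.
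\end{proof}

Theorem~\ref{thm:main} follows by combining Theorem~\ref{thm:free}, Theorem~\ref{thm:iff}, Corollary~\ref{cor:test} and Theorem~\ref{thm:stab}(i).

\end{document}
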